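\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmw}{Theorem}

\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\Cent}{C}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title[Automorphisms fixing the Frattini subgroup]{Outer automorphisms of finite
$p$-groups fixing the Frattini subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine, for every prime $p$ and every $d\ge2$, the smallest
nilpotency class of a non-abelian finite $p$-group $G$ of generator rank $d$ for
which the center of the Frattini subgroup $\Phi(G)$ is cohomologically trivial
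over $G/\Phi(G)$. This class is $(d-1)(p-1)+3$. Hence a conjecture of Schmid from
1980, which was known to fail for $p=2$, fails for every odd prime, although it
holds up to class $p+1$. We also prove that for every odd prime $p$ there is a
$p$-group of class $p$ with no non-inner automorphism of order $p$ that fixes
$\Phi(G)$ elementwise. This disproves the Frattini form of Berkovich's conjecture
in the smallest possible class. Finally, we show that the Frattini form remains
false if $\Phi(G)$ is replaced by any later term of the Frattini series.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Our starting point is a theorem that P.\ Schmid published in 1980:

\begin{thmw}{\rm (P.\ Schmid \cite{S})}
Let $N$ be a non-trivial normal subgroup of a regular finite $p$-group $G$ such
that $G/N$ is not cyclic. Then $\hH^n(G/N,\Zen(N))\neq0$ for every integer $n$.
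\end{thmw}

Schmid conjectured that for $N=\Phi(G)$ regularity is superfluous (see also
\cite[Problem 17.2]{KN}). A.\ Abdollahi \cite{A2} found counterexamples among the
groups of order $2^8$. On the other hand, the conjecture has been confirmed for
semi-abelian $p$-groups \cite{BG}, for groups of class at most three, and for
groups in which $\Zen(\Phi(G))$ lies in the $p$-th term of the upper central
series \cite{AGG}. As far as we know, it has remained open for every odd prime.

The interest in these cohomology groups comes from automorphisms. Gasch\"utz
\cite{G2} used cohomological triviality to show that non-abelian finite $p$-groups
have outer automorphisms of $p$-power order, and Berkovich asked for a non-inner
automorphism of order exactly $p$ \cite[Problem 4.13]{KN}. His question has
recently been answered (a proof was also announced in \cite{X}).

\begin{thmw}{\rm (M.\ Y.\ K{\i}zmaz \cite{K})}
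Every non-abelian finite $p$-group has a non-inner automorphism of order $p$.
\end{thmw}

Much of the earlier work on this problem aimed at a stronger statement, namely
that the automorphism can be chosen to fix $\Phi(G)$ elementwise (see
\cite{SKG}). We call this the \emph{Frattini form} of Berkovich's conjecture. For
$p=2$ it fails already in class two (see \cite{L} and \cite{Gh}). For odd $p$ it
holds for groups of class two \cite{L}, for regular groups (see \cite{S} and
\cite{DS}), and for powerful groups \cite{A1}, and we know of no earlier
counterexample.

In this paper we settle both problems for all odd primes, with sharp bounds on the
class. We prove that Schmid's conjecture holds for groups of generator rank $d$ and
class at most $(d-1)(p-1)+2$, and that for every $p$ and every $d\ge2$ it fails in
the next class (see Theorem~\ref{schmid}). In these counterexamples every
automorphism fixing $\Phi(G)$ elementwise is inner, whatever its order. For
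automorphisms of order $p$ the failure occurs earlier: the Frattini form is false
in class $p$ for every odd $p$, while it is true in all smaller classes (see
Theorem~\ref{orderp}). Lastly, every non-cyclic finite $p$-group is the quotient of
a $p$-group by a self-centralizing subgroup that lies in the Frattini subgroup and
whose center is a free module (see Theorem~\ref{free}).

The strategy resembles that in the paper of Feldvoss, Siciliano, and Weigel
\cite{FSW}, which carries Gasch\"utz' argument over to restricted Lie algebras.
There the absence of suitable outer derivations forces a self-centralizing abelian
ideal to be a free module, and freeness is then played off against the centralizer
of a maximal ideal to obtain a numerical restriction. Here the vanishing of one
cohomology group forces $\Zen(\Phi(G))$ to be cohomologically trivial, and we test
this against all maximal subgroups of $G$ at once. For the counterexamples in
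Theorems~\ref{schmid} and~\ref{free} we reverse the argument: we first produce the
module and then build a group around it.

We end the introduction by fixing notation. For a finite $p$-group $G$ we write
$d(G)$ for its \emph{generator rank}, that is, the minimal number of generators,
and $\gamma_i(G)$ for the terms of its lower central series. Commutators are
$[g,h]=ghg^{-1}h^{-1}$. Modules are left modules and are written additively, and
$A^K$ is the group of $K$-fixed points of $A$. For a finite group $K$ we denote by
$\nu_K$ the sum of its elements in the group ring, and we put
$\nu_g:=\nu_{\langle g\rangle}$. Tate cohomology is denoted by $\hH^n$, so that
$\hH^0(K,A)=A^K/\nu_KA$. A $Q$-module $A$ is \emph{cohomologically trivial} if
$\hH^n(K,A)=0$ for all integers $n$ and all subgroups $K$ of $Q$. The ring of
$p$-adic integers is $\Z_p$. Throughout we use the polynomials $\omega,u\in\Z[T]$
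defined by
$$\omega:=(1+T)^p-1=T\,(T^{p-1}+pu)\,.$$
Note that $u$ has constant term $1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

\subsection{Automorphisms and cohomology}

The following description of the automorphisms that fix a self-centralizing normal
subgroup is standard.

\begin{lem}\label{aut}
Let $N$ be a normal subgroup of a group $G$ with $\Cent_G(N)\subseteq N$. For an
automorphism $\alpha$ of $G$ put $f_\alpha(g):=\alpha(g)g^{-1}$. Then
$\alpha\mapsto f_\alpha$ is an isomorphism from the group of automorphisms fixing
$N$ elementwise onto $Z^1(G/N,\Zen(N))$. Moreover, $\alpha$ is inner if and only
if $f_\alpha$ is a coboundary.
\end{lem}

\begin{proof}
If $\alpha$ fixes $N$ elementwise, then $g$ and $\alpha(g)$ act in the same way on
$N$. Hence $f_\alpha(g)\in\Cent_G(N)=\Zen(N)$. The multiplicativity of $\alpha$ is
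the cocycle identity for $f_\alpha$, and composition of automorphisms corresponds
to addition of cocycles. An inner automorphism fixes $N$ elementwise exactly when it
is induced by an element of $\Zen(N)$, and these elements give the coboundaries.
\end{proof}

We shall quote two published results.

\begin{lem}\label{GU}{\rm (Gasch\"utz \cite{G1}, Uchida \cite{U})}
Let $Q$ be a finite $p$-group and let $A$ be a $Q$-module of finite $p$-power
order. If $\hH^n(Q,A)=0$ for one integer $n$, then $A$ is cohomologically trivial.
\end{lem}

\begin{lem}\label{DS}{\rm (Deaconescu and Silberberg \cite{DS})}
Let $G$ be a non-abelian finite $p$-group such that
$\Cent_G(\Zen(\Phi(G)))\neq\Phi(G)$. Then $G$ has a non-inner automorphism of order
$p$ that fixes $\Phi(G)$ elementwise.
\end{lem}

\subsection{Cohomologically trivial modules are long}

Let $g$ be a group element of order $p$ and let $u_g$ be the value of $u$ at $g-1$.
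Then $u_g$ is a unit of the local ring $\Z_p\langle g\rangle$, and the definition of
$u$ gives
\begin{equation}\label{norm}
\nu_g=(g-1)^{p-1}+pu_g\qquad\mbox{and}\qquad p(g-1)=-u_g^{-1}(g-1)^p\,.
\end{equation}
The point of the next result is that a single element works for all $g$. For $d=2$
it contains the inequality $I^pA\neq0$, which accounts for the result of \cite{AGG}
on the upper central series.

\begin{prop}\label{long}
Let $Q$ be an elementary abelian $p$-group of rank $d\ge2$, let $I$ be the
augmentation ideal of $\Z_pQ$, and let $A\neq0$ be a cohomologically trivial
$Q$-module of finite $p$-power order. Then there is an element $a\in A$ such that
$$I^{(d-1)(p-1)}(g-1)a\neq0\qquad\mbox{for every }1\neq g\in Q\,.$$
\end{prop}

\begin{proof}
For a maximal subgroup $K$ of $Q$ put $A_K:=\{\,a\in A\mid\nu_Ka\in A^Q\,\}$.
Suppose that $A_K=A$. Since $\hH^0(K,A)=0$, this means $A^K=A^Q$. Together with
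$\hH^0(Q,A)=0$ we obtain
$$A^Q=\nu_QA=\nu_{Q/K}A^K=pA^Q\,,$$
which is impossible because $A^Q$ is a non-zero finite $p$-group. Thus every $A_K$
has index at least $p$ in $A$.

There are $(p^d-1)/(p-1)$ maximal subgroups. By averaging over $A$ we find an
element $a$ such that $a\notin A_K$ for at least
$$\Bigl(1-\frac1p\Bigr)\frac{p^d-1}{p-1}=\frac{p^d-1}{p}>p^{d-1}-1$$
of them. Let $1\neq g\in Q$. Only $(p^{d-1}-1)/(p-1)$ maximal subgroups contain $g$,
so there is a maximal subgroup $K$ with $g\notin K$ and $a\notin A_K$. As
$Q=\langle g\rangle K$, it follows that $\nu_K(g-1)a\neq0$.

For $1\neq k\in Q$ the first formula in \eqref{norm} for $k$ and the second one for
$g$ show that $\nu_k(g-1)\in I^{p-1}(g-1)$. Now $\nu_K$ is a product of $d-1$ such
elements $\nu_k$. Hence $\nu_K(g-1)\in I^{(d-1)(p-1)}(g-1)$, and the assertion
follows.
\end{proof}

\subsection{A short module with cohomologically trivial fixed points}

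The counterexamples of minimal class will be built from the following module.

\begin{prop}\label{short}
Let $E$ be an elementary abelian $p$-group of rank $e\ge1$, let $\langle x\rangle$
be infinite cyclic, and let $I$ be the augmentation ideal of the integral group ring
of $H:=\langle x\rangle\times E$. Then there is an $H$-module $B$ of finite
$p$-power order, generated by $e$ elements, with the following properties:
\begin{itemize}
\item[(i)] $A:=B^{\langle x^p\rangle}$ is a non-zero cohomologically trivial module
for $Q:=H/\langle x^p\rangle$,
\item[(ii)] $A\subseteq(x-1)B+\nu_EB$, and
\item[(iii)] $I^{e(p-1)+3}B=0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\tau_1,\dots,\tau_e$ be a basis of $E$. Let $\caO$ be the ring of integers of
the unramified extension of $\Q_p$ of degree $e$ and let $\theta_1,\dots,\theta_e$
be a $\Z_p$-basis of $\caO$. Denote the augmentation ideal of $\caO E$ by $I_E$ and
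put
\begin{gather*}
\eta:=\sum_{i=1}^e\theta_i(\tau_i-1)\in I_E\,,\qquad\delta:=T-p^{2e}\,,\\
h:=(-u)^e\,(T^2-p^{4e})+p^{3e}\,T^{e(p-1)}\,.
\end{gather*}
We define
$$\Gamma:=(\caO E)[[T]]/(\eta-h)\qquad\mbox{and}\qquad
B:=\Gamma/\delta\omega\Gamma\,,$$
and we let $x$ act as multiplication by $1+T$. Modulo the maximal ideal of the
complete local ring $\caO E$, the series $\eta-h$ is a unit times $T^2$. By
Weierstrass division, $\Gamma$ is therefore a free $\caO E$-module with basis $1,T$.
\bigskip

{\bf Step 1:} \emph{A divisibility criterion in $\Gamma$.}

\noindent Let $\zeta$ be a primitive $p$-th root of unity. Then $\pi:=\zeta-1$ is a
uniformizer of $\caO[\zeta]$. For each maximal subgroup $K$ of $E$ choose one
character $\chi:E\to\langle\zeta\rangle$ with kernel $K$. The trivial character and
these characters embed $\caO E$ into $\caO\times\prod_\chi\caO[\zeta]$. If $\chi$
has kernel $K$ and $\tau\in E\setminus K$, then $\nu_K(\tau-1)$ vanishes in every
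coordinate except the one belonging to $\chi$, and the ideal that it generates is
$p^{e-1}\pi\caO[\zeta]$ in that coordinate. Consequently,
\begin{equation}\label{cond}
0\times\prod_\chi p^{e-1}\pi\caO[\zeta]\subseteq\caO E\,.
\end{equation}

Since $\Gamma$ is free over $\caO E$, it embeds into
$\Gamma_0\times\prod_\chi\Gamma_\chi$, where
$$\Gamma_0:=\caO[[T]]/(h)\qquad\mbox{and}\qquad
\Gamma_\chi:=\caO[\zeta][[T]]/(\chi(\eta)-h)\,.$$
If $\chi(\tau_i)=\zeta^{n_i}$, then $\chi(\eta)\equiv\pi\sum_in_i\theta_i$ modulo
$\pi^2$. The $\theta_i$ are linearly independent modulo $p$, so $\chi(\eta)$ is a
uniformizer of $\caO[\zeta]$. The same is true of the constant term
$\chi(\eta)\pm p^{4e}$ of $\chi(\eta)-h$. Hence $\Gamma_\chi$ is a discrete
valuation ring with uniformizer $T$, of rank two over $\caO[\zeta]$. Its normalized
valuation $v_\chi$ satisfies
$$v_\chi(T)=v_\chi(\delta)=1\,,\quad v_\chi(\pi)=2\,,\quad v_\chi(p)=2(p-1)\,,\quad
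v_\chi(\omega)=p\,.$$
In particular, $v_\chi(m)\ge2b$ for $m\in I_E^b$. Put
$$n:=v_\chi(p^{e-1}\pi)=2(e-1)(p-1)+2\,.$$
Applying \eqref{cond} to the coefficients of $1$ and $T$, we see that $\Gamma$
contains every tuple whose coordinate in $\Gamma_0$ is zero and whose other
coordinates have valuation at least $n$. The elements of $I_E\Gamma$ vanish in
$\Gamma_0$. Dividing coordinatewise, we obtain for $\gamma\in I_E\Gamma$:
\begin{align}
v_\chi(\gamma)\ge n+1\ \mbox{ for all }\chi\quad&\Longrightarrow\quad
\gamma\in T\Gamma\,,\label{divT}\\
v_\chi(\gamma)\ge V\ \mbox{ for all }\chi\quad&\Longrightarrow\quad
\gamma\in\delta\omega\Gamma\,,\label{div}
\end{align}
where $V:=n+p+1=2e(p-1)-p+5$.
\bigskip

{\bf Step 2:} \emph{$B$ is finite and {\rm(i)} holds.}

\noindent The roots of $\delta\omega$ are $p^{2e}$, $0$, and the elements
$\zeta^i-1$ with $p\nmid i$. None of them is a root of $h$. Indeed, at $p^{2e}$ only
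the first summand of $h$ vanishes, at $0$ only the second one vanishes, and at
$\zeta^i-1$ the two summands have $\pi$-adic valuation $2$ and $4e(p-1)$,
respectively. Thus $\delta\omega$ is a non-zero-divisor in $\Gamma_0$. It is
non-zero in every $\Gamma_\chi$, and so it is a non-zero-divisor in $\Gamma$. As
$\Gamma$ is free of finite rank over $\Z_p$, the module $B$ is a finite $p$-group.
It is generated as an $H$-module by the images of $\theta_1,\dots,\theta_e$.

Since $x^p-1$ acts as $\omega$, we have
$$A=\delta\Gamma/\delta\omega\Gamma\cong\Gamma/\omega\Gamma\cong
\caO Q/\xi\,\caO Q\,,$$
where $\xi$ is the image of $\eta-h$ under $T\mapsto x-1$. The element $\xi$ lies in
the maximal ideal of $\caO Q$, whence $A\neq0$. Because $A$ is finite,
multiplication by $\xi$ is injective, and there is an exact sequence
$$0\longrightarrow\caO Q\stackrel{\xi}{\longrightarrow}\caO Q\longrightarrow
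A\longrightarrow0\,.$$
The free $\Z_pQ$-module $\caO Q$ is cohomologically trivial, and hence so is $A$.
\bigskip

{\bf Step 3:} \emph{Proof of {\rm(ii)}.}

\noindent The element $p^e(p^e-\nu_E)$ belongs to $I_E$. Each of its valuations
$v_\chi$ equals $4e(p-1)\ge n+1$. By \eqref{divT} we have
$p^{2e}\in T\Gamma+\nu_E\Gamma$. Therefore $A=\delta B\subseteq TB+\nu_EB$.
\bigskip

{\bf Step 4:} \emph{Proof of {\rm(iii)}.}

\noindent Put $c:=e(p-1)+3$. In this step congruences are taken modulo
$\delta\omega\Gamma$. We have to show that $T^c\equiv0$ and that $T^am\equiv0$
whenever $0\le a<c$ and $m\in I_E^{c-a}$.

For such an $m$ we have $v_\chi(p^{2e}m)\ge4e(p-1)+2\ge V$. So $p^{2e}m\equiv0$ by
\eqref{div}, and $T\omega m=\delta\omega m+p^{2e}\omega m\equiv0$. This says that
$$T^{p+1}m\equiv-pu\,T^2m\,.$$
Repeated application yields $T^am\equiv(-pu)^kT^{a'}m$ for some $k\ge0$ with
$0\le a'=a-k(p-1)\le p$. The right-hand side lies in $I_E\Gamma$, and each of its
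valuations is at least
$$2k(p-1)+a'+2(c-a)=2c-a'\ge2c-p=V+1\,.$$
Hence $T^am\equiv0$ by \eqref{div}.

Finally, put $S:=T^{p-1}$. As $\delta$ divides $T^2-p^{4e}$ and $\omega=T(S+pu)$
divides $T(S^e-(-pu)^e)$, we obtain
$$0\equiv(T^2-p^{4e})\,T\,\bigl(S^e-(-pu)^e\bigr)=T^c-p^e\,Th=T^c-p^e\,T\eta\,.$$
The element $p^eT\eta$ lies in $I_E\Gamma$ and has valuations $2e(p-1)+3\ge V$. One
more application of \eqref{div} gives $T^c\equiv0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}

Our aim is to find the exact class at which Schmid's conjecture and the Frattini
form of Berkovich's conjecture break down. We begin with the example for the second
problem, which can be checked directly.

\begin{prop}\label{classp}
For every odd prime $p$ there is a two-generator group $G$ of order $p^{2p+3}$ and
class $p$ such that every automorphism of order $p$ fixing $\Phi(G)$ elementwise is
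inner.
\end{prop}

\begin{proof}
Put $R:=\Z[T]/(T^p)$, $f:=p+T^{p-2}$, and $B:=R/pfR$. Multiplication by $f$ on the
free abelian group $R$ has determinant $p^p$. Hence $|B|=p^{2p}$, and
$$M:=\{\,b\in B\mid pb=0\,\}=fB\cong R/pR=\F_p[T]/(T^p)\,.$$
Let $w:=T^{p-1}\in B$ and $z:=fw=pw$. Then $z$ spans the kernel of $T$ on $M$, and
so $w$ has order $p^2$. From $p^2=-pT^{p-2}$ in $B$ we get $p^2T=-z$ and
$p^2T^2=p^3T=0$. The unit $\sigma:=1+T$ of $B$ therefore satisfies
$$\sigma^p=1+puT\,,\qquad\sigma^{p^2}=1-z\,,\qquad\sigma^{p^3}=1\,,\qquad
\sigma w=w\,.$$
Consequently there is a cyclic extension $G=B\langle x\rangle$ of order $p^{2p+3}$
in which $x$ acts on the additive group of $B$ as $\sigma$ and $x^{p^3}=w$. It is
generated by $x$ and the element $y:=1$ of $B$. Since $\gamma_{i+1}(G)=T^iB$ for
$i\ge1$, its class is $p$. Moreover, $\Phi(G)=B_1\langle x^p\rangle$, where
$B_1:=pB+TB$ contains $M$ and $w$.

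Let us compute the centralizer of $\Phi(G)$. The unit $\sigma^p$ acts non-trivially
on $B_1$ because $(\sigma^p-1)p=-z$, whereas $\sigma^{p^2}$ acts trivially on $B_1$.
So an element $bx^k$ with $b\in B$ centralizes $\Phi(G)$ if and only if $p^2$
divides $k$ and $pTb=0$. The kernel of $pT$ on $B$ has order
$$|B/pTB|=|R/(p^2,pT)|=p^{p+1}\,,$$
and thus it coincides with $M+\Z w$. With $a:=x^{p^2}$ we have $a^p=w$, and we
conclude that $\Cent_G(\Phi(G))=M\langle a\rangle\subseteq\Phi(G)$. As $a$ has order
$p^3$ and $a^{p^2}=z\in M$, the elements of order at most $p$ in this abelian group
are those of $M$.

Now let $\alpha$ be an automorphism of order $p$ fixing $\Phi(G)$ elementwise. By
Lemma~\ref{aut} there are $m_1,m_2\in M$ with $\alpha(x)=m_1x$ and
$\alpha(y)=y+m_2$. Since $\alpha$ fixes $x^p$, we have
$$0=(1+\sigma+\dots+\sigma^{p-1})m_1=T^{p-1}m_1\,,$$
so that $m_1\in TM$. Since $\alpha$ fixes $[x,y]=Ty$, we have $Tm_2=0$, so that
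$m_2\in\Z z$. Conjugation by $m\in M$ fixes $y$ and sends $x$ to $(-Tm)x$.
Conjugation by $a$ fixes $x$ and sends $y$ to $y-z$. Hence $\alpha$ is induced by an
element of $M\langle a\rangle$.
\end{proof}

\noindent {\bf Remark.}
For $p=3$ this group has order $3^9$ and class three. The theorem of \cite{AGW} on
groups of class three is sometimes quoted with the supplement that for odd $p$ the
non-inner automorphism of order $p$ can be chosen to fix $\Phi(G)$ elementwise.
Proposition~\ref{classp} shows that this supplement requires $p\ge5$. The existence
of a non-inner automorphism of order $p$ is not affected.
\bigskip

We now come to the solution of Schmid's problem.

\begin{thm}\label{schmid}
Let $p$ be a prime and let $d\ge2$.
\begin{itemize}
\item[(a)] If $G$ is a non-abelian finite $p$-group with $d(G)=d$ and class at most
$(d-1)(p-1)+2$, then $\hH^n(G/\Phi(G),\Zen(\Phi(G)))\neq0$ for every integer $n$.
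\item[(b)] There is a metabelian finite $p$-group $G$ with $d(G)=d$ and class
$(d-1)(p-1)+3$ such that $\Zen(\Phi(G))$ is cohomologically trivial over
$G/\Phi(G)$. Every automorphism of $G$ fixing $\Phi(G)$ elementwise is inner.
\end{itemize}
\end{thm}

\begin{proof}
(a) Put $Q:=G/\Phi(G)$ and $A:=\Zen(\Phi(G))\neq0$, and suppose that
$\hH^n(Q,A)=0$ for some $n$. By Lemma~\ref{GU}, $A$ is cohomologically trivial.
Choose $a\in A$ as in Proposition~\ref{long}.

Every element of a non-trivial finite abelian $p$-group is a power of an element
outside the Frattini subgroup. Applying this to $G/\gamma_2(G)$, we can write
$a=g^kb$ with $g\in G\setminus\Phi(G)$, $k\in\Z$, and $b\in\gamma_2(G)$. Then
$$(g-1)a=[g,a]=g^k[g,b]g^{-k}\in A\cap\gamma_3(G)\,.$$
The augmentation ideal $I$ of $\Z_pQ$ maps $A\cap\gamma_i(G)$ into
$A\cap\gamma_{i+1}(G)$. Hence
$$0\neq I^{(d-1)(p-1)}(g-1)a\subseteq\gamma_{(d-1)(p-1)+3}(G)\,,$$
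contrary to the assumption on the class.
\bigskip

(b) Put $e:=d-1$ and let $H=\langle x\rangle\times E$, $B$, $A$, and $Q$ be as in
Proposition~\ref{short}. Let $\tau_1,\dots,\tau_e$ be a basis of $E$ and let
$\theta_1,\dots,\theta_e$ generate the module $B$. In the semidirect product
$B\rtimes H$ consider the subgroup
$$\tG:=\langle x,y_1,\dots,y_e\rangle\,,\qquad\mbox{where }y_i:=\theta_i\tau_i\,.$$
It is metabelian. By Proposition~\ref{short}(iii) its class is at most $e(p-1)+3$.

The group $\tG$ maps onto $H$, and the kernel $D:=\tG\cap B$ is an $H$-submodule of
$B$. The obvious presentation of $H$ shows that $D$ is the normal closure of the
elements $[x,y_i]$, $[y_i,y_k]$, and $y_i^p$. Consequently,
$$P:=\gamma_2(\tG)\,\tG^p=D\rtimes\langle x^p\rangle\qquad\mbox{and}\qquad
\tG/P\cong Q\,.$$
We have $[x,y_i]=(x-1)\theta_i$ and $y_i^p=\nu_{\tau_i}\theta_i$. As $\nu_{\tau_i}$
divides $\nu_E$ and $H$ is abelian, $D$ contains $(x-1)B+\nu_EB$. So $A\subseteq D$
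by Proposition~\ref{short}(ii).

The element $x$ acts unipotently on the finite $p$-group $B$. Hence the centralizer
of $D$ in $\langle x^p\rangle$ is generated by $s:=x^{p^t}$ for some $t\ge1$, and
$$\Zen(P)=A\times\langle s\rangle\,.$$
The mapping $g\mapsto[g,s]$ depends only on the coset $gP$ and takes its values in
$\Zen(P)\cap D=A$. It is a $1$-cocycle of $Q$ with values in $A$. Since
$H^1(Q,A)=0$, there is an element $a\in A$ with $[g,s]=[g,a]$ for every $g\in\tG$.
Thus $C:=\langle sa^{-1}\rangle$ is central in $\tG$. Moreover, $C\cap D=1$ and
$\Zen(P)=A\times C$.

Put $G:=\tG/C$. This is a group of order $|D|\,p^{t+e}$ with $\Phi(G)=P/C$. In
particular, $G/\Phi(G)\cong Q$ and $d(G)=d$. All commutators of $\tG$ lie in $D$,
which meets $C$ trivially. So an element of $P$ that is central in $P$ modulo $C$ is
central in $P$, and
$$\Zen(\Phi(G))=\Zen(P)/C\cong A$$
as $Q$-modules. This module is cohomologically trivial by
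Proposition~\ref{short}(i).

If an element $1\neq g\in Q$ acted trivially on $A$, then
$\hH^0(\langle g\rangle,A)=A/pA$ would be non-zero. Hence $Q$ acts faithfully on
$A$. It follows that $G$ is non-abelian and that
$\Cent_G(\Phi(G))\subseteq\Phi(G)$. By part (a) the class of $G$ is exactly
$e(p-1)+3$, and by Lemma~\ref{aut} every automorphism fixing $\Phi(G)$ elementwise
is inner.
\end{proof}

In terms of automorphisms, Theorem~\ref{schmid} takes the following form.

\begin{cor}\label{equiv}
Let $p$ be a prime and let $c,d\ge2$. For the non-abelian finite $p$-groups $G$ with
$d(G)=d$ and class at most $c$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $c\le(d-1)(p-1)+2$.
\item[(ii)] Every such $G$ satisfies $H^1(G/\Phi(G),\Zen(\Phi(G)))\neq0$.
\item[(iii)] Every such $G$ has a non-inner automorphism of $p$-power order fixing
$\Phi(G)$ elementwise.
\item[(iv)] Every such $G$ has a non-inner automorphism fixing $\Phi(G)$
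elementwise.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{schmid}(a) shows that (i) implies (ii). Assume (ii). If
$\Cent_G(\Zen(\Phi(G)))\neq\Phi(G)$, then Lemma~\ref{DS} provides the automorphism
required in (iii). Otherwise $\Cent_G(\Phi(G))\subseteq\Phi(G)$, and Lemma~\ref{aut}
provides it. Statement (iv) is weaker than (iii), and it implies (i) by
Theorem~\ref{schmid}(b).
\end{proof}

\noindent In particular, Schmid's conjecture holds for all $p$-groups of class at
most $p+1$, and it fails in class $p+2$ for every prime $p$. For automorphisms of
order $p$ the critical class is smaller by two.

\begin{thm}\label{orderp}
Let $p$ be an odd prime and let $c\ge2$. Every non-abelian finite $p$-group $G$ of
class at most $c$ has a non-inner automorphism of order $p$ fixing $\Phi(G)$
elementwise if and only if $c<p$.
\end{thm}

\begin{proof}
The condition is necessary by Proposition~\ref{classp}. Its sufficiency is known
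from \cite{S} and \cite{DS}, since groups of class less than $p$ are regular, but
the following argument is short.

Let $G$ have class less than $p$ and put $Q:=G/\Phi(G)$ and $A:=\Zen(\Phi(G))$. In
view of Lemma~\ref{DS} we may assume that $\Cent_G(\Phi(G))\subseteq\Phi(G)$. For
$f\in Z^1(Q,A)$ and $1\neq g\in Q$ we have $\nu_gf(g)=f(g^p)=0$. As $(g-1)^{p-1}$
annihilates $A$, it follows from \eqref{norm} that $pf(g)=0$. Thus $Z^1(Q,A)$ is
elementary abelian. By Theorem~\ref{schmid}(a) it does not consist of coboundaries,
and Lemma~\ref{aut} completes the proof.
\end{proof}

If no attention is paid to the class, then the quotient can be prescribed freely.
The proof uses the classical Magnus embedding.

\begin{thm}\label{free}
For every non-cyclic finite $p$-group $Q$ there is a finite $p$-group $G$ with a
normal subgroup $N\subseteq\Phi(G)$ such that $G/N\cong Q$ and $\Cent_G(N)=\Zen(N)$
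is a free $\F_pQ$-module of rank one. In particular, every automorphism of $G$
fixing $N$ elementwise is inner.
\end{thm}

\begin{proof}
Let $g_1,\dots,g_d$ be a minimal generating set of $Q$ and let $\langle t\rangle$ be
a cyclic $p$-group whose order exceeds that of $g_2$. Let $H$ be the subgroup of
$Q\times\langle t\rangle$ generated by $h_2:=(g_2,t)$ and $h_i:=(g_i,1)$ for
$i\neq2$. Denote the kernel of the projection $H\to Q$ by $N_0$ and put
$K:=\langle h_2,\dots,h_d\rangle$. Then $N_0\cap K\neq1$.

Let $B:=\F_pH$ be the regular module and let $G$ be the subgroup of $B\rtimes H$
generated by $(1,h_1),(0,h_2),\dots,(0,h_d)$. Let $N$ be the kernel of the composite
$G\to H\to Q$. Since $G$ is generated by $d=d(Q)$ elements, $N\subseteq\Phi(G)$.

Put $D:=G\cap B$. A word in the generators of $G$ lies in $D$ exactly when it
describes a closed walk in the Cayley graph of $H$. Its value then records the edges
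labelled $h_1$ in this walk, counted with signs modulo $p$. The closed walks give
all $1$-cycles of the graph over $\F_p$, and these are the tuples
$(b_1,\dots,b_d)\in B^d$ with $\sum_ib_i(h_i-1)=0$. Hence $D$ consists of the first
coordinates of such tuples. In other words, $D$ is the kernel of
$$B\longrightarrow\F_p[H/K]\,,\qquad b\longmapsto b(h_1-1)K\,.$$

The element $\nu_{N_0}$ is central in $B$, and it annihilates $\F_p[H/K]$ because
$N_0\cap K\neq1$. Therefore $D$ contains $\nu_{N_0}B=B^{N_0}\cong\F_pQ$. The image
of the displayed mapping consists of elements with coefficient sum zero, so
$$\dim D>|H|-|H:K|\ge|H|-|H|/p\ge|H|/p\,.$$
A non-trivial element of $H$ fixes a subspace of $B$ of dimension at most $|H|/p$.
Thus $H$ acts faithfully on $D$, and $\Cent_G(D)=D$. As $D\subseteq N$, we conclude
that
$$\Cent_G(N)=D^{N_0}=B^{N_0}\cong\F_pQ\,.$$
The last assertion follows from Lemma~\ref{aut}.
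\end{proof}

Define the \emph{Frattini series} by $\Phi_1(G):=\Phi(G)$ and
$\Phi_{k+1}(G):=\Phi(\Phi_k(G))$.

\begin{cor}
For every prime $p$, every $d\ge2$, and every $k\ge1$ there is a non-abelian finite
$p$-group $G$ with $d(G)=d$ such that every automorphism of $G$ fixing $\Phi_k(G)$
elementwise is inner.
\end{cor}

\begin{proof}
Let $F$ be the free pro-$p$ group of rank $d$ and apply Theorem~\ref{free} to
$Q:=F/\Phi_k(F)$. Then $d(G)=d$, and $G$ is non-abelian because $\Cent_G(N)\neq G$.
Since $\Phi_k(Q)=1$, we have $\Phi_k(G)\subseteq N$. On the other hand,
$G/\Phi_k(G)$ is a quotient of $F/\Phi_k(F)\cong G/N$. Hence $N=\Phi_k(G)$.
\end{proof}

Unlike Theorem~\ref{schmid}, Theorem~\ref{orderp} does not take the generator rank
into account. For $d=2$ the smallest class of a counterexample to the Frattini form
is $p$. For $d\ge3$ our results only show that it lies between $p$ and
$(d-1)(p-1)+3$.

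%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
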